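\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\parr}{\mathbin{\rotatebox[origin=c]{180}{\&}}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\bigwith}{\mathop{\mbox{\Large\&}}}
\newcommand{\tensor}{\otimes}
\newcommand{\plus}{\oplus}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cls}[1]{\textup{\textsf{#1}}}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\,{#3}}

\title{Proof nets for linear logic capture rule commutation,\\
but cannot capture re-witnessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\small\noindent
We extend the MALL proof nets of Hughes and van Glabbeek to first- and
second-order quantifiers and, with mix, to exponentials and multiplicative
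units. The nets have a geometric correctness criterion, decidable in polynomial
time, and identify cut-free proofs exactly up to rule commutation. They record
existential witnesses. If witnesses may be changed, as for Hughes's unification
nets, we show that equivalence of cut-free proofs in unit-free first-order MALL
becomes \cls{EXPSPACE}-complete. Thus, with no complexity assumption, the
canonicity of unification nets does not extend to the additives.
\end{quotation}

\section{Introduction}

Hughes and van Glabbeek \cite{HvG} characterised geometrically the sets of axiom
linkings that arise from proofs of unit-free MALL (multiplicative-additive linear
logic). They later showed \cite{vGH} that these proof nets forget the order of
rules and nothing else. For first-order multiplicative logic (MLL1), the
unification nets of Hughes \cite{Hug18} also forget the witnesses of
$\exists$-rules. They identify cut-free proofs exactly up to rule commutation and
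\defn{re-witnessing}, the replacement of the witnesses by any others that still
give a proof. This raises two questions.
\begin{itemize}
\item Do the results on MALL extend to quantifiers and exponentials?
\item Does the canonicity of unification nets extend to the additives? Such an
  extension of the nets was proposed in \cite[Section 1.4]{Hug18} and pursued in
  \cite{HHS19,AM24,AM26}.
\end{itemize}
We answer the first question positively, for linear logic with mix and all
connectives except the additive units (Theorems~\ref{thm-seq}
and~\ref{thm-comm}). For MALL with quantifiers, mix is optional. We answer the
second negatively (Theorems~\ref{thm-mall} and~\ref{thm-all}), by determining the
complexity of proof equivalence in first-order MALL and its additive fragment:
\begin{center}
\begin{tabular}{l|ll}
 & rule commutation & rule commutation and re-witnessing\\ \hline
MLL1  & in \cls{P} & in \cls{P} \cite{Hug18}\\
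ALL1  & in \cls{P} & \cls{PSPACE}-complete\\
MALL1 & in \cls{P} & \cls{EXPSPACE}-complete
\end{tabular}
\end{center}
The last entry excludes even exponentially large canonical nets, provided they
can be written out in polynomial workspace, as those of \cite{HvG} can.

The lower bounds come from the two formulas
\begin{equation}\label{gadget}
L\;=\;\exists x\,(Pxu\with Pxu'),\qquad\qquad
R\;=\;\exists y\,(P^\bot ty\with P^\bot t'y),
\end{equation}
where $t,t',u,u'$ are terms. If $t=t'$, the sequent $L,R$ has a proof that commits
to $x$ first:
\[
\rl{\rl{
  \rl{\rl{\overline{Ptu,\,P^\bot tu}\quad\overline{Ptu,\,P^\bot tu}}
         {Ptu,\;P^\bot tu\with P^\bot tu}{\with}}{Ptu,\;R}{\exists}
  \qquad
  \rl{\rl{\overline{Ptu',\,P^\bot tu'}\quad\overline{Ptu',\,P^\bot tu'}}
         {Ptu',\;P^\bot tu'\with P^\bot tu'}{\with}}{Ptu',\;R}{\exists}}
  {Ptu\with Ptu',\;R}{\with}}{L,\;R}{\exists}
\]
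If $u=u'$, it has a proof that commits to $y$ first. Otherwise it has none. So the
sequent expresses a disjunction of equations, and the axiom links do not reveal
which disjunct was used. Passing from one disjunct to the other requires
witnesses that satisfy both.

\section{Cut-free linear logic}\label{sec-ll}

Let LL be the calculus of Table~\ref{rules}. A literal is an atom
$Pt_1\ldots t_k$, a propositional variable, or the negation of either. Formulas
are formed from literals, $1$ and $\bot$ with
$\tensor,\parr,\with,\plus,{!},{?},\forall,\exists$, and negation is defined by
duality. A quantifier binds an individual or a propositional variable. A
\defn{witness} for it is a term or a formula, respectively.

\begin{table}[t]
\[
\begin{array}{ll}
\text{closing:}&
\rl{}{A,A^\bot}{\mathsf{ax}}\ \text{($A$ a literal)}\qquad
\rl{}{\,1\,}{1}\qquad \rl{}{\,\bot\,}{\bot}\qquad
\rl{}{\,{?A}\,}{\mathsf{w}}\qquad
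\rl{{?\Gamma},A}{{?\Gamma},{!A}}{!}
\\[3ex]
\text{unary:}&
\rl{\Gamma,A,B}{\Gamma,A\parr B}{\parr}\qquad
\rl{\Gamma,A_i}{\Gamma,A_1\plus A_2}{\plus_i}\qquad
\rl{\Gamma,A}{\Gamma,{?A}}{\mathsf{d}}\qquad
\rl{\Gamma,{?A},{?A}}{\Gamma,{?A}}{\mathsf{c}}
\\[3ex]
&
\rl{\Gamma,A[\xi_p/x]}{\Gamma,\forall x\,A}{\forall}\qquad
\rl{\Gamma,A[t/x]}{\Gamma,\exists x\,A}{\exists}
\\[3ex]
\text{additive:}&
\rl{\Gamma,A\qquad\Gamma,B}{\Gamma,A\with B}{\with}
\\[3ex]
\text{splitting:}&
\rl{\Gamma,A\qquad B,\Delta}{\Gamma,A\tensor B,\Delta}{\tensor}\qquad
\rl{\Gamma\qquad\Delta}{\Gamma,\Delta}{\mathsf{mix}}
\end{array}
\]
\caption{\label{rules}The rules of LL, in four kinds. The hypotheses of a
splitting rule are unordered. The usual weakening and $\bot$-rules follow from
the axioms above by mix. Conversely, these axioms follow from the usual rules and
the nullary mix rule.}
\medskip\hrule
\end{table}

Our results on LL restrict to any subset of the rules. The fragment MALL1 has
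$\mathsf{ax},\tensor,\parr,\with,\plus$ and the first-order quantifiers, with or
without mix. The fragment ALL1 further omits $\tensor$, $\parr$ and mix.

We track formula occurrences by \defn{addresses}, which are words over the
positive integers. A \defn{sequent} is a finite nonempty family of formulas,
placed at addresses none of which is a prefix of another. These addresses are its
\defn{roots}. A rule with principal formula at $p$ has its arguments at $p1$ and
$p2$. The single argument of $\plus_i$ is at $pi$, and that of
$\forall,\exists,\mathsf{d},{!}$ is at $p1$. Context formulas keep their
addresses. In a closing rule we count every formula of the conclusion as
principal.

A $\forall$-rule at $p$ uses a fixed eigenvariable $\xi_p$ of the appropriate
sort. A sequent \defn{reserves} $\xi_p$ if $p$ extends (or equals) one of its
roots. Reserved variables may not occur in the sequent. A \defn{proof} of $\Gamma$
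is a derivation satisfying the \defn{scope condition}: if the witness of an
$\exists$-rule contains a variable reserved by $\Gamma$, then that rule lies above
a $\forall$-rule with this eigenvariable. This is the ordinary notion of proof, up
to renaming of eigenvariables. Every subproof of a proof is a proof.

\section{From proofs to proof nets}\label{sec-nets}

Every rule other than mix has a \defn{step}, consisting of its name, its principal
addresses and, in two cases, a \defn{label}. The label of an $\exists$-rule is its
witness. The label of a promotion (a $!$-rule) is the translation, defined next, of
the subproof above it. A variable is \defn{free} in such a label if it is free in
a witness there, at any depth, and is not reserved by the hypothesis of the
promotion.

A \defn{valuation} is a map $\varphi$ from addresses to $\{1,2\}$. It determines a
\defn{resolution} of a proof $\Pi$: keep only branch $\varphi(p)$ of each
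$\with$-rule at $p$, and nothing above a promotion. Let $\theta_\Pi(\varphi)$ be
the set of steps of this resolution. The \defn{translation} $\theta_\Pi$ is the set
of all $\theta_\Pi(\varphi)$. If the last rule has step $s$ and its subproofs have
translations $\theta_i$, then $\theta=\theta_\Pi$ satisfies
\begin{equation}\label{compose}
\theta(\varphi)=
\begin{cases}
\{s\} & \text{for a closing rule,}\\
\{s\}\cup\theta_1(\varphi) & \text{for a unary rule,}\\
\{s\}\cup\theta_{\varphi(p)}(\varphi) & \text{for a $\with$-rule at $p$,}\\
\{s\}\cup\theta_1(\varphi)\cup\theta_2(\varphi)
   & \text{for a splitting rule (omit $s$ for mix).}
\end{cases}
\end{equation}

We now describe the translations without reference to proofs. Starting from
$\Gamma$, repeat the following until nothing is left: replace a formula by its
arguments under a unary rule or $\tensor$, or by one of its two arguments under
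$\with$, or remove formulas that form the conclusion of a closing rule. A
promotion must be labelled by a proof net on its hypothesis, so the definitions
below are by recursion on the nesting of promotions. The resulting set $\lambda$
of steps is a \defn{slice} on $\Gamma$ if every variable that is reserved by
$\Gamma$ and free in a label of $\lambda$ is the eigenvariable of a
$\forall$-step of $\lambda$. The addresses met are the \defn{places} of $\lambda$.

The \defn{graph} of $\lambda$ has its places and steps as vertices. It has an edge
from each argument place to its step, and from each step to each of its principal
places. It also has a \defn{$\forall$-jump}, a further edge, from each step to
every $\forall$-step whose eigenvariable is free in its label.

A slice is \defn{on} $\varphi$ if it chooses argument $\varphi(p)$ whenever it has
a $\with$-step at $p$. A \defn{pre-net} on $\Gamma$ is a finite set $\theta$ of
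slices on $\Gamma$ such that
\begin{itemize}
\item[(N1)] for each valuation $\varphi$, exactly one slice $\theta(\varphi)$ of
  $\theta$ is on $\varphi$.
\end{itemize}
Only finitely many values of $\varphi$ affect $\theta(\varphi)$. If $\varphi$ and
$\varphi'$ differ only at $p$, then by (N1) either
$\theta(\varphi)=\theta(\varphi')$ or both slices contain the $\with$-step at $p$.

A \defn{face} $C$ is a set of valuations obtained by fixing the values at some set
of addresses. The multigraph $\G_C$ is the union of the graphs of the
$\theta(\varphi)$ with $\varphi\in C$, together with the following
\defn{$\with$-jumps}. A step $s$ jumps to the $\with$-step at $p$ if
$s\in\theta(\varphi)\setminus\theta(\varphi')$ for some $\varphi,\varphi'\in C$
that differ only at $p$. In this case $C$ \defn{toggles} that $\with$-step. We
write $\G_\theta$ for the graph of the face of all valuations.

Paths and cycles repeat no vertex, and may traverse edges in either direction. Two
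parallel edges form a cycle. The \defn{switch edges} of a unary step or a
$\with$-step are the edges directed into it. Other vertices have none. A
\defn{switching} path or cycle contains at most one switch edge of each vertex. A
pre-net is a \defn{proof net} if
\begin{itemize}
\item[(N2)] whenever $\G_C$ has a switching cycle, $C$ toggles a $\with$-step that
  lies on no switching cycle of $\G_C$.
\end{itemize}
In particular, no single slice has a switching cycle. The criterion combines the
toggling condition of \cite{HvG} with Girard's jumps for quantifiers
\cite{Gir91}.

\begin{theorem}\label{thm-seq}
The translations of LL proofs of\/ $\Gamma$ are exactly the proof nets on
$\Gamma$. In polynomial time one can decide whether a set of slices is a proof
net, and if so find a proof that translates to it. A proof has no mix rule if and
only if every slice of its net, at every depth, has exactly one more closing step
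than it has $\tensor$-steps.
\end{theorem}

\section{Rule commutations}\label{sec-comm}

Table~\ref{commutations} lists the \defn{rule commutations}. They are those of
\cite{vGH}, with an arbitrary unary rule in the role of $\parr$ or $\plus$. A
commutation may be applied to any subproof, provided that both sides are proofs of
the same sequent. Thus no variable may leave the scope of its $\forall$-rule. Write
$\sim$ for the equivalence they generate.

\begin{table}[t]
\[
\begin{array}{rcl}
u(v(\Pi))&\longleftrightarrow&v(u(\Pi))\\[.5ex]
u(w(\Pi_1,\Pi_2))&\longleftrightarrow&w(u(\Pi_1),u(\Pi_2))\\[.5ex]
u(m(\Pi_1,\Pi_2))&\longleftrightarrow&m(u(\Pi_1),\Pi_2)\\[.5ex]
w(w'(\Pi_1,\Pi_2),w'(\Pi_3,\Pi_4))&\longleftrightarrow&
   w'(w(\Pi_1,\Pi_3),w(\Pi_2,\Pi_4))\\[.5ex]
m(w(\Pi_1,\Pi_2),\Pi_3)&\longleftrightarrow&
   w(m(\Pi_1,\Pi_3),m(\Pi_2,\Pi_3))\\[.5ex]
m(n(\Pi_1,\Pi_2),\Pi_3)&\longleftrightarrow&n(\Pi_1,m(\Pi_2,\Pi_3))
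\end{array}
\]
\caption{\label{commutations}Rule commutations, with proofs written as terms. Here
$u,v$ are unary, $w,w'$ additive and $m,n$ splitting. All occurrences of a letter
denote the same step, or all denote mix.}
\medskip\hrule
\end{table}

\begin{theorem}\label{thm-comm}
For LL proofs $\Pi$ and $\Pi'$ of the same sequent, $\theta_\Pi=\theta_{\Pi'}$ if
and only if\/ $\Pi\sim\Pi'$.
\end{theorem}

A net can be exponentially larger than a proof. As Bagnol observed for MALL
\cite{Bag17}, nets can nevertheless be compared without being built.

\begin{corollary}\label{cor-p}
The relation $\sim$ is decidable in polynomial time.
\end{corollary}
\begin{proof}
A rule outside all promotions lies in the resolution of $\varphi$ exactly when
$\varphi$ extends the partial valuation given by the $\with$-branches below it. By
induction from the roots, two slices on $\varphi$ differ exactly when they have
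different steps at a common place. So $\theta_\Pi\neq\theta_{\Pi'}$ exactly when
two such rules, one from each proof, have compatible partial valuations, a common
principal address and different steps. Labels of promotions are compared
recursively, once for each pair of subproofs.
\end{proof}

\section{Re-witnessing}\label{sec-rew}

The \defn{skeleton} of a MALL1 proof is its tree of rules, with their addresses but
without witnesses or formulas. Two proofs of a sequent differ by a re-witnessing if
they have the same skeleton. Write $\approx$ for the equivalence generated by rule
commutations and re-witnessings. On MLL1 this is the equivalence of
\cite{Hug18}.\footnote{There a subproof may leave the scope of a $\forall$-rule as
soon as the eigenvariable is absent from its conclusion. This generates the same
relation, since the variable can first be removed from the subproof by
re-witnessing.}

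\begin{theorem}\label{thm-mall}
Deciding $\approx$ on MALL1 proofs is \cls{EXPSPACE}-complete, with or without
mix.
\end{theorem}

\begin{corollary}
No function from MALL1 proofs to strings that is computable in polynomial
workspace has $\approx$ as its kernel, whatever the length of its output.
\end{corollary}
\begin{proof}
Two outputs can be compared symbol by symbol in polynomial space, and
$\cls{PSPACE}\neq\cls{EXPSPACE}$.
\end{proof}

One might respond by identifying more proofs. The \defn{linking} of a slice is its
set of axiom steps. The set of linkings of a proof is invariant under $\approx$,
and is the direct analogue of a unification net. The next theorem limits this
approach too, already without multiplicatives.

\begin{theorem}\label{thm-all}
The following hold for ALL1.
\begin{enumerate}
\item[(a)] Deciding $\approx$ is \cls{PSPACE}-complete.
\item[(b)] Deciding whether a set of linkings is that of a proof of a given
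  sequent is \cls{NP}-complete.
\item[(c)] Unless $\cls{NP}\subseteq\cls{P/poly}$, no polynomial-time function
  sends each proof to a proof of the same sequent and is constant on
  $\approx$-classes.
\end{enumerate}
\end{theorem}

By (b), sets of linkings have no criterion of the form ``every switching passes a
polynomial-time test'', unless $\cls{NP}=\cls{coNP}$. Part (c) applies to
translation followed by sequentialisation, for any notion of net invariant under
$\approx$. All the lower bounds hold without $\forall$, and with two constants as
the only function symbols.

\section{Proof of the sequentialisation theorem}

Let $\theta$ be a pre-net on $\Gamma$. A rule with conclusion $\Gamma$
\defn{separates} $\theta$ if
\begin{itemize}
\item its step $s$, if it has one, is a vertex of $\G_\theta$ that no jump leaves,
  and
\item if it is splitting, every path in $\G_\theta$ between roots of different
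  hypotheses passes through $s$. For mix this means that there is no such path.
\end{itemize}
Since no $\with$-jump leaves $s$, it belongs to every slice. If a closing rule
separates $\theta$, then $\theta=\{\{s\}\}$ and no other rule does.

\begin{lemma}\label{lem-dec}
Let a non-closing rule $\rho$ separate a pre-net $\theta$. Then
\eqref{compose} holds for unique pre-nets $\theta_i$ on the hypotheses of $\rho$,
and each $\G_{\theta_i}$ is a subgraph of $\G_\theta$. Moreover:
\begin{enumerate}
\item[(a)] $\theta$ is a proof net if and only if each $\theta_i$ is;
\item[(b)] if each $\theta_i$ is the translation of a proof\/ $\Pi_i$, then
  applying $\rho$ to the $\Pi_i$ gives a proof with translation $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\rho$ is unary, delete $s$ from every slice. If it is additive, obtain
$\theta_i$ by deleting $s$ from the slices that choose argument $i$.

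Let $\rho$ be splitting. Apart from $s$ and its principal place, each vertex is
joined in $\G_\theta-s$ to roots of exactly one hypothesis, its \defn{side}. No
edge joins the two sides. Hence the part $\theta_i(\varphi)$ of $\theta(\varphi)$
on side $i$ is a slice, and depends only on the values of $\varphi$ at addresses
extending roots of hypothesis $i$. Suppose that $\theta_i(\psi)$ is on $\varphi$.
Let $\chi$ agree with $\psi$ at those addresses and with $\varphi$ elsewhere. Then
$\theta(\chi)$ is on $\varphi$, so $\theta(\chi)=\theta(\varphi)$ and
$\theta_i(\psi)=\theta_i(\varphi)$. This proves (N1). In all three cases,
uniqueness and the inclusion of graphs follow from \eqref{compose}.

(a) The step $s$ lies on no switching cycle of any $\G_C$. Indeed, its principal
place has degree one, and either its other edges are all switch edges of $s$, or
it is a $\tensor$-step on no cycle. So if $\rho$ is unary, or is additive and $C$
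fixes its address to $i$, then $C$ has the same switching cycles and toggled steps
for $\theta$ as for $\theta_i$. If $\rho$ is additive and $C$ does not fix its
address, then $C$ toggles $s$, so (N2) holds for $C$. If $\rho$ is splitting, the
switching cycles and toggled steps for $\theta$ are those for $\theta_1$ together
with those for $\theta_2$, and we can fix all addresses on one side without
affecting the other. Both implications follow.

(b) We check the scope condition. No variable reserved by $\Gamma$ is free in the
label of $s$, as it would give a jump. Suppose that such a variable occurs in a
witness of $\Pi_i$ and is not reserved by hypothesis $i$. It is free in the label
of a step of $\theta_i$. In the corresponding slices of $\theta$, this step jumps
to the $\forall$-step of the variable. That $\forall$-step is neither in $\theta_i$
nor on the other side of a splitting rule, so it is $s$.
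\end{proof}

\begin{lemma}\label{lem-sound}
The translation of a proof is a proof net, and the last rule separates it.
\end{lemma}
\begin{proof}
We use induction on the proof $\Pi$. Each $\theta_\Pi(\varphi)$ is a slice on
$\varphi$, by the scope condition and the induction hypothesis for promotions. If
$\theta_\Pi(\psi)$ is also on $\varphi$, then $\varphi$ and $\psi$ determine the
same resolution. So $\theta_\Pi$ is a pre-net.

The last step is in every slice, and no reserved variable is free in its label.
Hence no jump leaves it. If the last rule is splitting, $\with$-jumps stay within
each subproof by \eqref{compose}, and $\forall$-jumps do so by the scope condition.
Thus the last rule separates $\theta_\Pi$. If it is closing, the graph has no
cycle. Otherwise apply Lemma~\ref{lem-dec}(a).
\end{proof}

The next lemma is the counterpart of one in \cite{HvG}.

\begin{lemma}\label{lem-exit}
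Let $\theta$ be a proof net and $S$ a nonempty union of switching cycles of
$\G_\theta$. Then some $\with$-jump goes from a vertex of $S$ to a vertex outside
$S$.
\end{lemma}
\begin{proof}
Suppose not. Let $C$ fix, arbitrarily, every address except those of the
$\with$-steps in $S$. Whether a step of $S$ belongs to $\theta(\varphi)$ depends
only on the addresses left free. So each step of $S$ occurs in $\G_C$, with all its
outgoing jumps and its edges to principal places. It also keeps the edges from its
arguments; for a $\with$-step this holds because its address is free. Every edge
has a step at one end, so $S\subseteq\G_C$. But every step toggled by $C$ is in
$S$, contradicting (N2).
\end{proof}

We use one result of graph theory, due to Seymour and Giles \cite{Sey79} (see also
\cite{Sze04}).
\begin{quote}\itshape
In a finite nonempty graph without bridges, choose for each vertex $v$ an incident
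edge $e(v)$. Then some cycle contains $e(v)$ for each of its vertices $v$.
\end{quote}
It extends to loopless multigraphs by subdividing the edges.

\begin{lemma}\label{lem-sep}
Every proof net is separated by some rule.
\end{lemma}
\begin{proof}
Suppose that no rule separates $\theta$. Let $G$ be $\G_\theta$ without its roots
of degree one. A \defn{sink} is a vertex of $G$ with no outgoing edge.

We first show that every sink lies on a cycle and has no switch edges. A unary or
additive step that is a sink gives a separating rule. So does a closing step:
either its conclusion is $\Gamma$, or a mix splits its conclusion off. So does a
$\tensor$-step $s$ that is a sink and lies on no cycle: put in the first hypothesis
the roots joined to its first argument in $\G_\theta-s$. The other sinks are
$\tensor$-steps on cycles, and roots of degree at least two. For such a root there
are two valuations, differing at a single address $p$, that give it different
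steps. Both steps jump to the $\with$-step at $p$, which closes a cycle.

A \defn{block} is a connected component of the union of all switching cycles, or a
single vertex on no switching cycle. Any vertices $x,y$ of a block are joined
within it by a switching path that does not begin with a switch edge of $x$. For
$x\neq y$, take a shortest sequence $Z_1,\ldots,Z_k$ of switching cycles with
$x\in Z_1$ and $y\in Z_k$, in which consecutive cycles meet. Follow $Z_1$ from $x$
until it first meets $Z_2$, then $Z_2$ until it first meets $Z_3$, and so on to
$y$. On each cycle, start along an edge that is not a switch edge of the current
vertex. No vertex is repeated, since non-consecutive cycles are disjoint.

Contract each block to a vertex and delete loops. For each block $v$ choose an
edge $e(v)$ as follows.
\begin{itemize}
\item If $v$ contains a switching cycle, take a jump leaving it
  (Lemma~\ref{lem-exit}).
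\item If $v$ is a single vertex other than a sink, take an outgoing edge.
\item If $v$ is a single sink, take an incident edge lying on a cycle of $G$. This
  edge is not a bridge of the contracted graph.
\end{itemize}
Consider the components left by deleting the bridges of the contracted graph. The
bridges form a directed forest on these components, so some component $K$ has no
outgoing bridge. Then $K$ is bridgeless and contains $e(v)$ for all its vertices
$v$. Take the cycle given by the Seymour--Giles theorem.

We lift this cycle to $G$. At a single vertex $v$ it uses $e(v)$, which is not a
switch edge of $v$. At a larger block $v$ it uses $e(v)$, which leaves some vertex
$y$, and one other edge, attached at some vertex $x$. Insert the path from $x$ to
$y$ found above. The result is a switching cycle through at least two blocks, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-seq}]
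Translations are proof nets by Lemma~\ref{lem-sound}. Define the \defn{size} of
$\theta$ as $\sum_{\lambda\in\theta}(2|\lambda|-1)$. By \eqref{compose}, the sizes
of the $\theta_i$ in Lemma~\ref{lem-dec} sum to less than that of $\theta$. We
sequentialise a proof net by induction on the nesting depth of promotions, and then
on size. Take a separating rule, by Lemma~\ref{lem-sep}. If it is closing, it is
the required proof, once the label of a promotion has been sequentialised.
Otherwise apply Lemma~\ref{lem-dec}.

This is also an algorithm. Slices can be checked in polynomial time: up to
negation, each formula met is a subformula of $\Gamma$ or of a witness, with
witnesses and eigenvariables substituted. Say that two slices disagree at a
$\with$-step if both contain it and they choose different arguments. Then (N1)
holds exactly when any two slices disagree somewhere and
$\sum_\lambda 2^{-k(\lambda)}=1$, where $k(\lambda)$ counts $\with$-steps. There is
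a $\with$-jump from $s$ to $w$ in $\G_\theta$ exactly when two slices disagree only
at $w$ and just one of them contains $s$. So a separating rule, if there is one,
can be found by connectivity tests. By Lemma~\ref{lem-dec}(a) any choice will do.
The number of recursive calls is at most the total size of $\theta$ and of the nets
nested in it.

Finally, a resolution is a tree whose leaves are closing rules and whose binary
nodes are $\tensor$- and mix rules. It has one more leaf than binary nodes. Every
rule lies in a resolution at some depth, which gives the last claim.
\end{proof}

\section{Proof of the rule commutation theorem}

For each valuation, the two sides of a commutation have resolutions with the same
steps. So commutations preserve nets. Hence they preserve the set of rule names
used, including mix by Theorem~\ref{thm-seq}. This is why Theorem~\ref{thm-comm}
restricts to fragments. Its remaining direction is part (b) of the next lemma.

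\begin{lemma}
Let\/ $\Pi$ be a proof of\/ $\Gamma$ with net $\theta$.
\begin{enumerate}
\item[(a)] If $\rho$ separates $\theta$, then $\Pi\sim\Pi'$ for some $\Pi'$ whose
  last rule is $\rho$.
\item[(b)] If\/ $\Pi'$ is a proof of\/ $\Gamma$ with net $\theta$, then
  $\Pi\sim\Pi'$.
\end{enumerate}
\end{lemma}
\begin{proof}
As in \cite{vGH}, we prove the two statements together. The induction is on the
nesting depth of promotions in $\theta$, and then on its size.

\medskip\noindent\emph{Part (b), from (a).}
By Lemma~\ref{lem-sound} and (a), we may assume that $\Pi$ ends with the last rule
of $\Pi'$. Corresponding subproofs then have the same net, by Lemma~\ref{lem-dec}
or, for a promotion, because that net is the label. Apply the induction hypothesis.

\medskip\noindent\emph{Part (a).}
Let $\sigma\neq\rho$ be the last rule of $\Pi$. Both rules separate $\theta$, so
neither is closing. The graphs of the subproofs above $\sigma$ are subgraphs of
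$\G_\theta$.
\begin{itemize}
\item Let $\rho$ be unary or additive. Its principal formula is not that of
  $\sigma$, since a slice has only one step at each place. So the formula occurs in
  one hypothesis of $\sigma$, or in both if $\sigma$ is additive. There the step of
  $\rho$ again gives a separating rule. By induction we may assume that these
  subproofs end with it. One of the first five commutations now moves $\rho$ below
  $\sigma$. The only rule that ceases to lie above another is $\rho$. Its label
  contains no reserved variable, so the scope condition is kept.
\end{itemize}
From now on $\rho$ is splitting, with hypotheses $\Delta_1$ and $\Delta_2$.
\begin{itemize}
\item Let $\sigma$ be unary, with its principal formula in $\Delta_1$, say. Its
  arguments are on side 1. So $\rho$, with these arguments in its first hypothesis,
  separates the net of the subproof. By induction
  $\Pi\sim\sigma(\rho(\Pi_1,\Pi_2))$, where $\Pi_2$ proves $\Delta_2$. If $\sigma$
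  is a $\forall$-rule, its eigenvariable occurs in no witness of $\Pi_2$, since no
  jump joins the two sides. So the third commutation gives the proof
  $\rho(\sigma(\Pi_1),\Pi_2)$.

\item Let $\sigma$ be additive, with its principal formula in $\Delta_1$. In the
  same way $\Pi\sim\sigma(\rho(\Pi_1,\Pi_3),\rho(\Pi_2,\Pi_4))$, where $\Pi_3$ and
  $\Pi_4$ prove $\Delta_2$. Side 2 of $\theta(\varphi)$ does not depend on the
  value of $\varphi$ at $\sigma$. So $\Pi_3$ and $\Pi_4$ have the same net, and
  $\Pi_3\sim\Pi_4$ by the induction hypothesis (b). Replace $\Pi_4$ by $\Pi_3$ and
  apply the fifth commutation.

\item Let $\sigma$ be splitting. Obtain $\Sigma$ from $\Gamma$ by replacing the
  principal tensors of $\rho$ and $\sigma$ by their arguments. There are at most
  two such tensors, and they may coincide. Each rule divides $\Sigma$ in two. Let
  $\Sigma_{ij}$ be the part on side $i$ of $\rho$ and side $j$ of $\sigma$.

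  If $\Sigma_{1j}$ and $\Sigma_{2j}$ are both nonempty, hypothesis $j$ of $\sigma$
  follows from them by a splitting rule. This is the $\tensor$ of $\rho$ if its
  formula lies in that hypothesis, and mix otherwise. The rule separates the net of
  the subproof, because $\rho$ separates $\theta$. By induction, $\Pi$ converts
  into a tree of splitting rules applied to proofs of the nonempty $\Sigma_{ij}$.
  Another such tree, on the same proofs, first joins $\Sigma_{i1}$ with
  $\Sigma_{i2}$ to obtain $\Delta_i$, and ends with $\rho$.

  These two trees are related by the sixth commutation, which does not affect
  scope. Indeed, a mix immediately above a $\tensor$ can be moved below it, so we
  may assume that in both trees no mix lies above a $\tensor$. The maximal mix-free
  subtrees then correspond to the groups of parts $\Sigma_{ij}$ connected by
  tensors. As there are at most two tensors, each is determined up to one
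  commutation. The mix rules below them can be rearranged freely, by associativity
  and because hypotheses are unordered.\qedhere
\end{itemize}
\end{proof}

\section{Proof of the ALL1 re-witnessing theorem}\label{sec-all}

We begin with the upper bounds for both fragments.

\begin{lemma}\label{lem-upper}
The relation $\approx$ is in \cls{EXPSPACE} for MALL1 and in \cls{PSPACE} for ALL1.
The problem of Theorem~\ref{thm-all}(b) is in \cls{NP}.
\end{lemma}
\begin{proof}
Take a sequent of length $n$. A MALL1 skeleton has at most $2^n$ resolutions, each
with at most $2n$ rules. An ALL1 skeleton has at most $n^2$ branches, since
different branches end in different axioms.

Whether a skeleton belongs to a proof is decidable in time polynomial in its size
and $n$. Introduce an unknown for each witness, treat all other variables as
constants, and solve the equations imposed by the axioms by unification
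\cite{PW78}. The scope condition forbids certain constants in certain unknowns, so
it can be met exactly when the most general unifier meets it. By also equating
corresponding witnesses, we decide in the same way whether two skeletons belong to
proofs that differ by a given commutation.

Two proofs are equivalent exactly when their skeletons are joined by a chain of
such pairs. Guess the chain one skeleton at a time and apply Savitch's theorem. For
the last claim, guess a single skeleton.
\end{proof}

A \defn{system} consists of a finite set of \defn{cells}, an alphabet
$\{1,\ldots,k\}$, and a set of \defn{conflicts} $(v,c,v',c')$, where $v\neq v'$ are
cells and $c,c'$ are letters. A \defn{solution} is a map $f$ from cells to letters
such that no conflict has $f(v)=c$ and $f(v')=c'$. Two solutions are
\defn{connected} if one can be reached from the other through solutions, changing
one cell at a time.

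Give each cell $v$ the variables $z^v_1,\ldots,z^v_{k-1}$. Let $z^v_0$ and $z^v_k$
stand for distinct constants $\mathsf a$ and $\mathsf b$. The \defn{clause} of a
conflict $(v,c,v',c')$ is
\[
z^v_{c-1}=z^v_c\quad\text{or}\quad z^{v'}_{c'-1}=z^{v'}_{c'}.
\]
An \defn{assignment} $\alpha$ maps the variables to terms. Two assignments are
\defn{adjacent} if each clause has an equation that holds under both. The
\defn{support} $\alpha[v]$ is the set of letters $c$ with
$\alpha(z^v_{c-1})\neq\alpha(z^v_c)$. It is nonempty, since
$\mathsf a\neq\mathsf b$. A \defn{reading} of $\alpha$ is a map $f$ with
$f(v)\in\alpha[v]$ for all $v$. The \defn{code} of $f$ is the assignment that sends
$z^v_c$ to $\mathsf a$ if $c<f(v)$, and to $\mathsf b$ otherwise. Its only reading
is $f$.

\begin{lemma}\label{lem-adj}
Readings of adjacent assignments are connected solutions. Solutions that differ in
at most one cell have adjacent codes.
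\end{lemma}
\begin{proof}
Assignments $\alpha$ and $\beta$ are adjacent exactly when no conflict has both
$c\in\alpha[v]\cup\beta[v]$ and $c'\in\alpha[v']\cup\beta[v']$. Equivalently, every
element of $\prod_v(\alpha[v]\cup\beta[v])$ is a solution. This product is
connected by changes of one cell, which gives the first claim. For the codes of two
solutions differing in at most one cell, it contains only those solutions.
\end{proof}

An \defn{encoding} of a system is a set of proofs of one sequent, closed under
$\approx$, with an assignment $\alpha_\Pi$ for each member $\Pi$, such that:
\begin{itemize}
\item[(E1)] two members have the same assignment exactly when they have the same
  net;
\item[(E2)] two members with the same skeleton, possibly equal, have adjacent
  assignments;
\item[(E3)] any two adjacent codes are the assignments of two members with the same
  skeleton.
\end{itemize}

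\begin{lemma}\label{lem-enc}
In an encoding, let $\alpha_\Pi$ and $\alpha_{\Pi'}$ be the codes of solutions $f$
and $g$. Then $\Pi\approx\Pi'$ if and only if $f$ and $g$ are connected.
\end{lemma}
\begin{proof}
Along a chain of commutations and re-witnessings, consecutive assignments are
adjacent by (E1) and (E2). So $f$ and $g$ are connected by Lemma~\ref{lem-adj}.
Conversely, each change of one cell is realised by a re-witnessing, by
Lemma~\ref{lem-adj} and (E3). Between two changes we pass from one member to
another with the same assignment, using (E1) and Theorem~\ref{thm-comm}.
\end{proof}

We represent a clause ``$t=t'$ or $u=u'$'' by the formulas $L$ and $R$ of
\eqref{gadget}. The Introduction gave, for each of the two equations, a skeleton
that proves $L,R$ whenever that equation holds. Here is the converse, in context.

\begin{lemma}\label{lem-gadget}
Let $L$ and $R$ occur in the conclusion of a proof. Take four valuations that
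differ only at the $\with$ of $L$ and the $\with$ of $R$. Suppose that their slices
all link $L$ to $R$, and all instantiate $t,t',u,u'$ in the same way. Then one of
the equations $t=t'$ and $u=u'$, which can be chosen from the skeleton alone, holds
under that instantiation.
\end{lemma}
\begin{proof}
Consider one of the four resolutions. Each of the two $\with$-rules lies above its
own $\exists$-rule. So the two $\exists$-rules cannot both lie above the
$\with$-rule of the other formula. Hence one of them lies above neither, and
belongs to all four resolutions. If it is the rule for $x$, the axioms force its
witness to equal both $t$ and $t'$. If it is the rule for $y$, they force its
witness to equal both $u$ and $u'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
Take a system with at least two conflicts, and let $\vec z$ list all its variables.
For a conflict $\kappa$, let $L_\kappa$ and $R_\kappa$ represent its clause, using a
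predicate $P_\kappa$ that takes $\vec z$ as extra arguments. Consider the sequent
\begin{equation}\label{allseq}
\exists\vec z\;\bigwith_\kappa L_\kappa\,,\qquad
\bigoplus_\kappa\exists\vec z\;R_\kappa .
\end{equation}
We show that its proofs form an encoding. Reading upwards, no $\plus$-rule can come
before the first $\with$-rule, since it would discard some $R_\kappa$ whose
$L_\kappa$ can still be chosen. So every proof $\Pi$ starts with the left-hand
quantifiers $\exists\vec z$. Let $\alpha_\Pi$ be their witnesses.

A valuation that chooses $L_\kappa$ must link it to $R_\kappa$. This axiom forces
the right-hand witnesses for $\vec z$ to be $\alpha_\Pi$, and determines those for
$x$ and $y$. This gives (E1), and Lemma~\ref{lem-gadget} gives (E2). For (E3),
decompose the left-hand formula as far as $L_\kappa$, and then the right-hand one
as far as $R_\kappa$. Finish with the skeleton for an equation that holds under
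both codes.

(a) Bonsma and Cereceda \cite{BC09} proved that it is \cls{PSPACE}-complete to
decide whether two proper 4-colourings of a graph are connected by recolouring one
vertex at a time. These colourings are the solutions of a system. Apply
Lemmas~\ref{lem-enc} and~\ref{lem-upper}.

(b) By (E2), (E3) and Lemma~\ref{lem-adj}, the sequent \eqref{allseq} is provable
exactly when the system has a solution. Its only possible set of linkings has, for
each $\kappa$, the four linkings that consist of one link from $L_\kappa$ to
$R_\kappa$. So 3-colourability reduces to the problem, which is in \cls{NP} by
Lemma~\ref{lem-upper}.

(c) Let $T$ be such a function. For two graphs $G_1,G_2$ on $n$ vertices, listed in
lexicographic order, form a system whose cells are the vertices of their disjoint
union and a selector. The letters are $1,2,3,4$, where $4$ on a vertex means
uncoloured. The conflicts forbid equal letters below $4$ at the ends of an edge, an
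uncoloured vertex of $G_1$ when the selector is $1$, and an uncoloured vertex of
$G_2$ when it is not. Every solution contains a 3-colouring of $G_1$ or of $G_2$.

A 3-colouring of $G_i$ gives a solution $f_i$, with selector $i$ and the other graph
uncoloured. From it we compute a proof $\Pi_i$ of \eqref{allseq}, then $T(\Pi_i)$,
and then the least reading of its assignment, which is a solution. If both graphs
are 3-colourable, then $f_1$ and $f_2$ are connected: colour $G_2$, change the
selector, and uncolour $G_1$. So $T(\Pi_1)=T(\Pi_2)$, and the two computations
return the same solution.

We finish with Ko's tournament argument \cite{Ko83}. Fix a 3-colouring of each
3-colourable graph on $n$ vertices. Say that $G$ \defn{helps} $G'$ if the
computation that starts from the colouring of $G$ returns a 3-colouring of $G'$. Of
any two such graphs, one helps the other. Hence, in any set of them, some member
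helps at least half of the others. Repeatedly removing such a member and those it
helps, we find at most $n^2$ graphs such that every 3-colourable graph is one of
them or is helped by one of them. With these graphs and their colourings as advice,
3-colourability is decidable in polynomial time.
\end{proof}

\section{Proof of the MALL1 re-witnessing theorem}

With multiplicatives, a short proof can stand for an exponentially large
assignment. Let $H\subseteq\{1,\ldots,k\}^2$ and $n\geq2$. The \defn{cyclic system}
has as cells the integers modulo $2^n$, and a conflict $(m,c,m{+}1,c')$ for each
cell $m$ and each $(c,c')\notin H$. A solution is \defn{sparse} if it has letter $1$
at every cell other than $0$ and $1$. The following lemma is proved in the
Appendix.

\begin{lemma}\label{lem-cyclic}
Given $k$ and $n$ in unary, $H$, and two sparse solutions, it is
\cls{EXPSPACE}-hard to decide whether the solutions are connected.
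\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-mall}]
By Lemmas~\ref{lem-upper}, \ref{lem-enc} and~\ref{lem-cyclic}, it suffices to give
an encoding of the cyclic system in which a proof for each sparse solution can be
computed in polynomial time. We may assume that $H$ omits some pair.

Write a cell $m$ in binary as $a_1\ldots a_n$, most significant bit first. Its
\defn{level} $\ell(m)$ is the position of its last $1$, with $\ell(0)=0$. Let
$m|i$ be the cell $a_1\ldots a_{i-1}10\ldots0$ of level $i$, and let $m|0=0$. Then
\begin{equation}\label{levels}
m|\ell(m)=m\qquad\text{and}\qquad m|\ell(m{+}1)=m+1,
\end{equation}
since $\ell(m{+}1)$ is the position of the last $0$ of $m$, or $0$ if there is none.

\medskip\noindent\emph{The formula.}
Take a tuple $\vec z^{\,i}=z^i_1,\ldots,z^i_{k-1}$ for each level $0\leq i\leq n$,
with $z^i_0=\mathsf a$ and $z^i_k=\mathsf b$. Let $D^{ij}_{cc'}$ be $L\parr R$ for
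the clause ``$z^i_{c-1}=z^i_c$ or $z^j_{c'-1}=z^j_{c'}$''. Let
$W_i=Q_i\with Q_i$, for distinct atoms $Q_i$, and put
\begin{align*}
M&=Q_1^\bot\tensor\Big(\cdots\tensor\Big(Q_n^\bot\tensor
   \bigoplus_{0\leq i,j\leq n}\ \bigwith_{(c,c')\notin H}D^{ij}_{cc'}
   \Big)\cdots\Big),\\
F&=\exists\vec z^{\,0}\,\exists\vec z^{\,1}\big(W_1\parr
   \exists\vec z^{\,2}\big(W_2\parr\cdots
   \exists\vec z^{\,n}(W_n\parr M)\cdots\big)\big).
\end{align*}
A valuation determines a cell $m$: bit $a_i$ is $0$ if it chooses the left argument
of $W_i$, and $1$ otherwise. Call a proof of $F$ \defn{regular} if, at every
valuation, it chooses the summand $(i,j)=(\ell(m),\ell(m{+}1))$. Commutations and
re-witnessings preserve the $\plus$-steps at each valuation, so the regular proofs
are closed under $\approx$.

\medskip\noindent\emph{The regular proofs form an encoding.}
The only $\with$-rules that can lie below a rule for $\vec z^{\,i}$ are those for
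$W_1,\ldots,W_{i-1}$, since every other $\with$ is in the scope of these
quantifiers. So the witnesses for $\vec z^{\,i}$ depend only on the cell $m|i$. Let
$\alpha_\Pi$ assign them to that cell. This defines $\alpha_\Pi$ on every cell.

By \eqref{levels}, a valuation with cell $m$ that chooses the conjunct $(c,c')$
reaches the clause of the conflict $(m,c,m{+}1,c')$, instantiated by $\alpha_\Pi$.
Its slice has just two literals with predicate $P$, and two with each $Q_i$. So its
axioms are forced, and they determine the witnesses for $x$ and $y$. This gives
(E1), and Lemma~\ref{lem-gadget} gives (E2).

For (E3), build the proof upwards, applying the $\with$-rule to each $W_i$ as soon
as it appears. When $\vec z^{\,i}$ is reached, the cell $m|i$ is known, and we use
its witnesses. Then apply the $\tensor$-rules of $M$, choose the prescribed
summand, and decompose the conjunction. Prove each $D^{ij}_{cc'}$ with the skeleton
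for an equation that holds under both codes.

\medskip\noindent\emph{Sparse solutions have short proofs.}
We modify this construction by postponing $\with$-rules. Apply the $\with$-rule to
$W_i$ on its appearance only if all earlier bits have been read and are $0$. Once
some bit $a_h$ is $1$, the cells $m|i$ with $i>h$ differ from $0$ and $1$. They
carry letter $1$, so their witnesses are known without further bits. We reach $M$
on $n+1$ branches.

On each branch, now read the remaining bits from the right, $a_n$ first, until the
last $0$ and the last $1$ of $m$ are located or all bits are known. This multiplies
the number of branches by at most $2n$, and determines $\ell(m)$ and $\ell(m{+}1)$.
Next apply the $\tensor$-rules. Their left hypotheses are $Q_i^\bot,Q_i$ if bit $i$
has been read, and $Q_i^\bot,W_i$ otherwise. Both have proofs of constant size.
Finish as before. The result is a regular proof whose assignment is the code of the
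given solution, and it is computed in time polynomial in $n$ and $k$.
\end{proof}

\section{Other treatments of quantifiers and exponentials}

\paragraph{Quantifiers}
Girard's monomial nets \cite{Gir96} accommodate additives and quantifiers, but are
not canonical. Heijltjes, Hughes and Stra\ss burger \cite{HHS19} give canonical
witness nets for ALL1, with a geometric criterion, and also unification nets for
ALL1. Acclavio and Manara \cite{AM24,AM26} define conflict nets and slice nets for
an extension of MALL1, with canonicity results for rule permutation. We therefore
claim no priority for the MALL1 case of Theorem~\ref{thm-comm}. We know of no
earlier canonical nets with a geometric criterion for the whole of LL.

Provability in ALL1 is \cls{NP}-complete \cite{HH15}; Theorem~\ref{thm-all}(b)
shows that the problem stays hard when the axiom links are given. All commutations
of ALL1 are local in the sense of \cite{HH16}. So Theorem~\ref{thm-all} also applies
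to nets that, like conflict nets, are meant to respect only local commutations.

\paragraph{Sequentialisation}
Di Guardia, Laurent, Tortora de Falco and Vaux Auclair \cite{DLTV26} derive
sequentialisation for propositional MALL from a generalisation of Yeo's theorem that
tolerates some switching cycles. Lemma~\ref{lem-sep} follows their graph-theoretic
approach. It uses contraction of blocks in order to apply a classical theorem
directly.

\paragraph{Exponentials, units and cut}
Boxes and slices go back to \cite{Gir87}, and sliced nets for polarised linear logic
are developed in \cite{LT04}. Theorem~\ref{thm-comm} concerns rule commutation
alone. Our nets do not quotient by the comonoid laws of contraction, nor by moving
structural rules across a promotion. With the usual $\bot$-rule and no mix, rule
commutation is \cls{PSPACE}-hard, as Heijltjes and Houston \cite{HHo16} showed, also
by reduction from a reconfiguration problem. So Corollary~\ref{cor-p} does not
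extend to that calculus unless $\cls{P}=\cls{PSPACE}$. We have not treated the
additive units or cut elimination.

\section*{Appendix: Cyclic words}

We prove Lemma~\ref{lem-cyclic} by adapting Wrochna's reduction for words of
polynomial length \cite{Wro18}.

\paragraph{From machines to rewriting.}
From an instance of a problem in \cls{EXPSPACE}, compute in polynomial time a number
$n$ in unary and a deterministic one-tape machine that decides the instance from a
blank tape, using fewer than $2^n$ cells. We may assume that the head moves at every
transition, and that the machine accepts by erasing its tape and halting on its
initial cell in a fixed state.

Write configurations as cyclic words of length $2^n$, with the state attached to the
scanned letter and the initial cell at position $1$. Transitions are then rules
$ab\to cd$, with one state on each side. The configurations that lead to acceptance
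are closed under predecessors and, by determinism, under successors. So the machine
accepts exactly when the initial and accepting words are related by the rules, read
in both directions.

\paragraph{Changing one letter at a time.}
Replace each rule $ab\leftrightarrow cd$ by the four rules
\[
ab\;\leftrightarrow\;rb\;\leftrightarrow\;rr'\;\leftrightarrow\;cr'
\;\leftrightarrow\;cd,
\]
with letters $r,r'$ fresh for that rule. Project a new word to an old one by sending
$r'$ to $d$, and $r$ to $c$ if it is followed by $r'$, and to $a$ otherwise. The
second of the four rules projects to the old rule, and the others leave the
projection unchanged. So the new rules relate the same old words.

\paragraph{From rewriting to a cyclic system.}
A \defn{tile} is a set of two-letter words that is either a singleton or consists of
the two sides of a new rule. Each tile is a product $A\times B$. Take the tiles as
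alphabet, and put $(A\times B,\,A'\times B')$ in $H$ when $B\cap A'\neq\emptyset$. A
solution $f$ \defn{spells} a cyclic word $x$ if $x_mx_{m+1}\in f(m)$ for all $m$.
Every solution spells some word. Every word $x$ is the only word spelt by its
solution of singletons, $f_x(m)=\{x_mx_{m+1}\}$.

Suppose that a rule at positions $m,m{+}1$ turns $x$ into $x'$. In $f_x$, replace
tile $m$ by the tile of the rule, update the other tile that covers the changed
letter, and then replace tile $m$ by its new singleton. This connects $f_x$ to
$f_{x'}$.

Conversely, let two solutions agree outside cell $m$, and spell $x$ and $x'$. Turn
$x$ into $x'$ one letter at a time. Since tiles are products, every intermediate
word fits all the tiles other than tile $m$. Each position is covered by one of
these tiles, so each change is an application of the rule of that tile.

Hence $f_x$ and $f_{x'}$ are connected exactly when $x$ and $x'$ are related by the
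rules. Number the tiles so that the singleton of two blanks is $1$. The solutions of
the initial and accepting words are then sparse.\hfill$\square$

\end{document}
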